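\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\parhead}[1]{\par\medskip\noindent\textbf{#1}\hspace{0.5em}\ignorespaces}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\vc}[1]{\boldsymbol{#1}}
\newcommand{\Span}{\operatorname{span}}
\title{A short reduction from rational polynomial solvability\\ to stratifiability of semilinear sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Stratifiable semilinear sets are the exponent sets of letter-bounded context-free languages. Cadilhac recently showed that deciding whether an integer polynomial has a rational zero reduces to deciding stratifiability. We give a much shorter proof of his theorem. It passes through a problem we call \emph{satisfiability on a product of hyperplanes}: given disjunctions of linear equations and inequations in two vector unknowns, are there two hyperplanes on whose product they all hold? Rational solvability reduces to this problem in a few lines. We then attach two extra coordinates to each disjunction. They make the output the union of an evidently stratifiable set and a single linear set, and only that linear set has to be analyzed.
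\end{abstract}

\section{Introduction}
Fix distinct letters $a_1,\ldots,a_d$. Every set $S\subseteq\N^d$ determines a \emph{letter-bounded} language
\[
 L(S)=\{a_1^{n_1}\cdots a_d^{n_d}:(n_1,\ldots,n_d)\in S\}.
\]
A semilinear set $S$ has a finite description as a union of linear sets, each given by a base vector and some period vectors. Is there an algorithm that reads this description and tells whether $L(S)$ is context-free?

Ginsburg and Spanier \cite{GS66} turned this into a question about periods. They proved that $L(S)$ is context-free exactly when $S$ is \emph{stratifiable}. This means that, in some description of $S$, every period involves at most two positions, and the pairs of positions used within one linear set never cross.

For instance, $\{(n,m,m,n):n,m\in\N\}$ is stratifiable because its two equalities are nested, while $\{(n,m,n,m):n,m\in\N\}$ is not. The complement of the second set is stratifiable, since an automaton needs to find only one mismatch. Our construction exploits this difference between verifying one condition and verifying several.

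We give a new proof of the following theorem of Cadilhac \cite{Cad}.

\begin{theorem}[Main result]\label{thm:main}
From any polynomial $f$ with integer coefficients one can compute a finite semilinear presentation of a set that is stratifiable exactly when $f$ vanishes at some rational point.
\end{theorem}

The proof in \cite{Cad} encodes the complement of a union of subspaces, and has to separate \emph{every} point of that complement from the union by a pair of linear forms. Most of its length goes into arranging this. The subspaces are enlarged, several families of separators are built by a case analysis, three exceptional lines are treated apart, and a finiteness lemma selects finitely many separators. We use a different set, in which every point but the origin is harmless by definition, and all these steps disappear. We also dispense with the passage to quadratic systems, and one counter replaces the grammar construction of \cite[Appendix~B.5]{Cad}. The only results we quote are two theorems from \cite{GS66} and Dickson's lemma.

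Section~\ref{sec:overview} explains the two reductions that make up the proof, and Section~\ref{sec:prelim} fixes definitions. The reductions are carried out in Sections~\ref{sec:first} and~\ref{sec:second} and composed in Section~\ref{sec:main}. Two general lemmas used in the second one are proved in Appendix~\ref{app:second}.

\parhead{Conditional undecidability consequence.}
Undecidability of rational polynomial solvability is announced in a preprint of OpenAI \cite{OAI}. It also follows from Matiyasevich's theorem \cite{Mat} and the Diophantine definition of $\Z$ in $\Q$ given in a preprint of Bhargava and Burungale \cite[Theorem~A]{BB}. Either result, combined with Theorem~\ref{thm:main}, makes stratifiability undecidable. We have not checked these preprints, and our proof does not use them.

\parhead{Related work.}
The decision problem was raised in \cite{GS66}, where it is solved for one linear set. Ibarra and Seki \cite{IS} gave automata-theoretic reformulations and decidable cases. Leroux, Penelle, and Sutre \cite{LPS} showed that it is coNP-complete for sets defined by a system of linear inequalities. The only earlier proof of Theorem~\ref{thm:main} that we know is Cadilhac's.

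We keep three of his ideas: writing integers as differences in a crossing order, reading linear forms off a stratification, and recovering a root from a form that respects multiplication by the variables. The crossing order goes back to Liu and Weiner \cite{LW}. The graph argument in Appendix~\ref{app:graph} is a version of Brough's \cite[Lemmas~3.6--3.7]{Brough}, which \cite{Cad} also adapts. The use of Dickson's lemma on period coefficients follows \cite{GS66,Cad}. Padding a hard language with an easy one is a classical device, as in Greibach's theorem \cite{Greibach}. What is new here is the intermediate problem and the construction \eqref{eq:Y} that reduces it to stratifiability.

\section{Overview of the two reductions}\label{sec:overview}

\parhead{The intermediate problem.}
A \emph{test} is a condition $\ell=0$ or $\ell\ne0$, where $\ell$ is a rational linear form. A \emph{clause} is a finite disjunction of tests. Given clauses in two vector unknowns $\vc p,\vc q$, we ask for hyperplanes $U,W$ through the origin such that all the clauses hold on $U\times W$.

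\subsection{First reduction: from equations to hyperplanes}
Take $f=x^2-\gamma$, and view the unknowns as polynomials $p=p_0+p_1x$ and $q=q_0+q_1x+q_2x^2$. We require that neither $q+p$ nor $q+xp$ be a nonzero constant modulo $f$. These are the two clauses
\[
 (q_1+p_1\ne0\ \text{ or }\ q_0+\gamma q_2+p_0=0),\qquad
 (q_1+p_0\ne0\ \text{ or }\ q_0+\gamma q_2+\gamma p_1=0).
\]
If $c$ is a root of $f$, both hold whenever $p(c)=q(c)=0$. Conversely, if they hold on $U\times W$, then adding $f$, $U$, or $xU$ to the hyperplane $W$ never produces the polynomial $1$. So $W$ omits $1$ and already contains all three. This forces $U=\Q(x-c)$ for some $c$, and then $W=\Span\{x-c,\,x^2-cx\}$. Since $f\in W$, the number $c$ is a root.

\subsection{Second reduction: from hyperplanes to stratifiability}
A pushdown automaton can verify one clause by guessing which test holds, but in general it cannot verify several. We give the $j$th clause two new coordinates, a \emph{switch} $s_j$ and a \emph{guard} $g_j$, and accept three kinds of points:
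\begin{enumerate}
\item those where some switch is nonzero and the clause of that switch holds;
\item those where all switches are zero and $(\vc p,\vc q)\ne\vc0$;
\item the origin.
\end{enumerate}
Points of the first two kinds are easy to recognize. If $U$ and $W$ exist, the origin is covered by a third easy condition: $\vc p\in U$, $\vc q\in W$, and all guards are zero.

Coordinates are written as differences of natural numbers, so the origin has infinitely many representations. We order the positions so that a stratification can cover these only by also covering a product of hyperplanes: one for $\vc p$, one for $\vc q$, and a line in each plane $(s_j,g_j)$. That line is not the axis $s_j=0$, because a point whose only nonzero coordinate is $g_j$ is rejected. Thus each switch can be turned on alone, and each clause must hold on the product of the first two hyperplanes.

\section{Preliminaries}\label{sec:prelim}
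We let $\N$ include $0$. For $\vc a\in\N^d$ and a finite set $P\subseteq\N^d$ of \emph{periods}, the \emph{linear set} $\vc a+P^*$ consists of the vectors $\vc a+\sum_{\vc t\in P}n_{\vc t}\vc t$ with all $n_{\vc t}\in\N$. A \emph{semilinear presentation} of $S$ expresses it as a union of finitely many linear sets, its \emph{components}.

The \emph{support} of a vector is the set of positions where it is nonzero. Two disjoint pairs of positions \emph{alternate} if they are $\{i,k\}$ and $\{j,l\}$, in either order, with $i<j<k<l$. Equivalently, exactly one element of one pair lies between the elements of the other. A set of periods is \emph{stratified} if every support has at most two elements and no two supports alternate. A set is \emph{stratifiable} if it has a presentation in which each component has a stratified set of periods. Such a presentation is a \emph{stratification}.

\begin{theorem}[Ginsburg and Spanier {\cite[Theorems~1.3 and~2.1]{GS66}}]\label{thm:GS}\leavevmode
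\begin{enumerate}
\item[(a)] A semilinear presentation of a set $S\subseteq\N^d$ can be computed from any Presburger formula defining it, and in particular from a Boolean combination of linear equations with integer coefficients.
\item[(b)] The language $L(S)$ is context-free if and only if $S$ is stratifiable.
\end{enumerate}
\end{theorem}

We use Dickson's lemma \cite{Dickson} in this form: every infinite sequence in $\N^h$ has a term that is coordinatewise at most some later term.

Vector spaces and linear forms are over $\Q$. A \emph{hyperplane} is a linear subspace of codimension one. Tests and clauses are as in Section~\ref{sec:overview}. The space $\Q[\vc x]_{\le\delta}$ of polynomials of total degree at most $\delta$ has the coefficients of the monomials as its coordinates.

\section{From polynomials to satisfiability on hyperplanes}\label{sec:first}
\begin{quote}
\textbf{Satisfiability on a product of hyperplanes}
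\par\smallskip\noindent\textbf{Input:} Integers $r_1,r_2\ge1$ and clauses $C_1,\ldots,C_k$ on $\Q^{r_1}\times\Q^{r_2}$.
\par\smallskip\noindent\textbf{Question:} Are there hyperplanes $U\subseteq\Q^{r_1}$ and $W\subseteq\Q^{r_2}$ such that every pair in $U\times W$ satisfies every clause?
\end{quote}

\begin{theorem}[First reduction]\label{thm:first}
The existence of a rational zero of an integer polynomial is many-one reducible to satisfiability on a product of hyperplanes.
\end{theorem}

\begin{proof}
Replace the zero polynomial by $x_1$ and any other constant by $x_1^2+1$. The input $f\in\Z[x_1,\ldots,x_n]$ then has degree $\delta\ge1$. Put $A=\Q[\vc x]_{\le\delta-1}$, $B=\Q[\vc x]_{\le\delta}$, and $x_0=1$. For $0\le j\le n$, impose on $(p,q)\in A\times B$ the condition
\begin{equation}\label{eq:clauses}
 q+x_jp\ \notin\ \{\alpha+\beta f:\alpha,\beta\in\Q,\ \alpha\ne0\}.
\end{equation}
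This is a clause, computable from $f$. Indeed, fix a nonconstant monomial occurring in $f$, and obtain $h$ from $q+x_jp$ by subtracting the scalar multiple of $f$ that cancels this monomial. The coefficients of $h$ are linear forms in $(p,q)$. Condition~\eqref{eq:clauses} says that $h$ is not a nonzero constant, that is, its constant coefficient is zero or some other coefficient is nonzero.

Suppose $f(\vc c)=0$ with $\vc c\in\Q^n$. Let $U\subseteq A$ and $W\subseteq B$ be the hyperplanes of polynomials vanishing at $\vc c$. If $(p,q)\in U\times W$ and $q+x_jp=\alpha+\beta f$, evaluation at $\vc c$ gives $\alpha=0$. So all the clauses hold on $U\times W$.

Conversely, suppose they hold on a product of hyperplanes $U\times W$. For each $j$, the subspace $W+x_jU+\Q f$ of $B$ omits $1$ by~\eqref{eq:clauses}. It contains the hyperplane $W$, so it equals $W$. Hence
\[
 1\notin W,\qquad f\in W,\qquad x_jU\subseteq W\quad(0\le j\le n).
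\]
The case $j=0$ places $U$ inside the proper subspace $W\cap A$ of $A$, so $U=W\cap A$. Let $\lambda$ be the linear form on $B$ with kernel $W$ and $\lambda(1)=1$. For every $p\in A$ we have $p-\lambda(p)\in U$, hence $x_j(p-\lambda(p))\in W$, hence
\[
 \lambda(x_jp)=\lambda(x_j)\lambda(p).
\]
By induction on the degree of a monomial, $\lambda$ is evaluation at $\vc c=(\lambda(x_1),\ldots,\lambda(x_n))\in\Q^n$. Therefore $f(\vc c)=\lambda(f)=0$.
\end{proof}

\section{From satisfiability on hyperplanes to stratifiability}\label{sec:second}

\subsection{Encoding rational sets by differences}
Let $E=E_1\times\cdots\times E_m$, where $E_i=\Q^{r_i}$ and $r_i\ge1$. We call the $E_i$ \emph{blocks} and regard them as subspaces of $E$. Put $d=2(r_1+\cdots+r_m)$ and define $\pi\colon\Q^d\to E$ by
\[
 \pi(\vc z_1^+,\vc z_1^-,\ldots,\vc z_m^+,\vc z_m^-)=(\vc z_1^+-\vc z_1^-,\ldots,\vc z_m^+-\vc z_m^-),
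 \qquad \vc z_i^+,\vc z_i^-\in\Q^{r_i}.
\]
The \emph{encoding} of $Y\subseteq E$ is $S(Y)=\pi^{-1}(Y)\cap\N^d$. Each coordinate $\xi$ of $E$ owns two positions $\xi^+,\xi^-\in\{1,\ldots,d\}$. For distinct coordinates $\xi,\eta$ of the same block, the pairs $\{\xi^+,\xi^-\}$ and $\{\eta^+,\eta^-\}$ alternate.

Call a subset of $E$ \emph{sequential} if the blocks can be divided into runs of consecutive blocks so that the set is defined by imposing at most one test on the coordinates of each run. The next two lemmas are proved in Appendix~\ref{app:second}.

\begin{lemma}\label{lem:easy}
If $Y$ is a finite union of sequential sets, then $S(Y)$ is stratifiable.
\end{lemma}

\begin{lemma}\label{lem:hyperplanes}
Let $Y\subseteq E$ contain $\vc0$ and be closed under multiplication by positive rationals. If $S(Y)$ is stratifiable, there are hyperplanes $H_i\subseteq E_i$ with $H_1\times\cdots\times H_m\subseteq Y$.
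\end{lemma}

\subsection{Adding one switch for each clause}
Given clauses $C_1,\ldots,C_k$ on $\Q^{r_1}\times\Q^{r_2}$, take the $k+2$ blocks $\Q^{r_1},\Q^{r_2},\Q^2,\ldots,\Q^2$. Write a point of $E$ as $(\vc p,\vc q,(s_1,g_1),\ldots,(s_k,g_k))$, and define the following subsets of $E$:
\begin{equation}\label{eq:Y}
\begin{aligned}
 Y_j&=\{s_j\ne0\text{ and }C_j(\vc p,\vc q)\}\qquad(1\le j\le k),\\
 Y_*&=\{s_1=\cdots=s_k=0\text{ and }(\vc p,\vc q)\ne\vc0\},\\
 Y&=Y_1\cup\cdots\cup Y_k\cup Y_*\cup\{\vc0\}.
\end{aligned}
\end{equation}

\begin{theorem}[Second reduction]\label{thm:second}
A semilinear presentation of $S(Y)$ can be computed from the clauses. The set $S(Y)$ is stratifiable if and only if the clauses are satisfiable on a product of hyperplanes.
\end{theorem}

\begin{proof}
The set $Y$ is defined by a Boolean combination of tests. After clearing denominators, Theorem~\ref{thm:GS}(a) gives a presentation of $S(Y)$.

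Suppose the clauses hold on $U\times W$, and put
\[
 Y'=\{\vc p\in U,\ \vc q\in W,\text{ and }g_1=\cdots=g_k=0\}.
\]
A point of $Y'$ with some $s_j\ne0$ lies in $Y_j$. Any other point of $Y'$ lies in $Y_*$ or is $\vc0$. Thus $\vc0\in Y'\subseteq Y$, and
\[
 Y=Y_1\cup\cdots\cup Y_k\cup Y_*\cup Y'.
\]
The set $Y'$ is sequential, with one equation in each block. Each $Y_j$ is a finite union of sequential sets, one for each test of $C_j$, with the first two blocks forming one run. So is $Y_*$, since $(\vc p,\vc q)\ne\vc0$ is a clause as well. By Lemma~\ref{lem:easy}, $S(Y)$ is stratifiable.

Conversely, suppose $S(Y)$ is stratifiable. Tests are invariant under positive scaling, so Lemma~\ref{lem:hyperplanes} applies. It gives hyperplanes $U\subseteq\Q^{r_1}$, $W\subseteq\Q^{r_2}$ and lines $\Lambda_j\subseteq\Q^2$ with
\[
 U\times W\times\Lambda_1\times\cdots\times\Lambda_k\subseteq Y.
\]
Fix $j$ and a nonzero $(s,g)\in\Lambda_j$. For $(\vc p,\vc q)\in U\times W$, let $\vc w(\vc p,\vc q)\in Y$ be the point with first entries $\vc p,\vc q$, with $(s_j,g_j)=(s,g)$, and with all other entries zero. It is not $\vc0$ and lies in no $Y_i$ with $i\ne j$, so it lies in $Y_j\cup Y_*$. The point $\vc w(\vc0,\vc0)$ is not in $Y_*$, so it is in $Y_j$, and $s\ne0$. Consequently no $\vc w(\vc p,\vc q)$ is in $Y_*$. They all lie in $Y_j$, which shows that $C_j$ holds on $U\times W$.
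\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the clauses of Theorem~\ref{thm:first} from $f$, and then the presentation of $S(Y)$ of Theorem~\ref{thm:second} from the clauses. The polynomial has a rational zero if and only if the clauses hold on some product of hyperplanes, and this happens if and only if $S(Y)$ is stratifiable.
\end{proof}

\begin{corollary}[Conditional consequence, as in \cite{Cad}]
If rational polynomial solvability is undecidable, then so are stratifiability of a given semilinear set $S$ and context-freeness of $L(S)$.
\end{corollary}
\begin{proof}
The two problems coincide by Theorem~\ref{thm:GS}(b), and an algorithm for them would decide rational solvability by Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}
The proof shows that the difficulty of stratifiability can be confined to one linear set. For every $f$, the output is the union of the stratifiable set $S(Y\setminus\{\vc0\})$ with the linear set $S(\{\vc0\})$, whose periods have only two nonzero entries each. Moreover, the proof of Lemma~\ref{lem:easy} uses the stack only as a counter. The language we construct is therefore either accepted by a nondeterministic one-counter automaton or not context-free at all.

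For a polynomial of degree $\delta\ge1$ in $n$ variables, the output has dimension
\[
 2\binom{n+\delta-1}{n}+2\binom{n+\delta}{n}+4(n+1).
\]
This is too large to bear on Cadilhac's question whether stratifiability is decidable in dimension three. It would also be interesting to have an undecidability proof that avoids the arithmetic of $\Q$. The switches may help with this, since they allow any finite list of clauses to be imposed at once.

\parhead{AI disclosure.}
This paper was written by an AI model.

\appendix
\section{Proofs for the second reduction}\label{app:second}

\subsection{Sequential sets are stratifiable}
\begin{proof}[Proof of Lemma~\ref{lem:easy}]
Encoding commutes with unions, and a finite union of stratifiable sets is stratifiable, so we may assume that $Y$ is sequential. The positions of one run of blocks form an interval of $\{1,\ldots,d\}$. Once denominators are cleared, the test on that run asks whether an integer-weighted sum of the letter counts in this interval is zero.

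A pushdown automaton checks in its finite control that the input lies in $a_1^*\cdots a_d^*$, and treats the runs from left to right. Within a run it maintains the weighted sum, keeping the sign in its control and the absolute value on its stack. At the end of the run it checks the test and empties the stack. This automaton accepts $L(S(Y))$, so Theorem~\ref{thm:GS}(b) applies.
\end{proof}

\subsection{A subspace from one component}
Let $\vc e_1,\ldots,\vc e_d$ be the unit vectors of $\Q^d$. The space $K=\ker\pi$ has a basis consisting of the vectors $\vc e_{\xi^+}+\vc e_{\xi^-}$, which we list as $\vc k_1,\ldots,\vc k_{d/2}$.

\begin{lemma}\label{lem:subspace}
Let $Y$ be as in Lemma~\ref{lem:hyperplanes}, with $S(Y)$ stratifiable. There is a stratified set $T\subseteq\N^d$ whose span $R$ satisfies $K\subseteq R$ and $\pi(R)\subseteq Y$.
\end{lemma}
\begin{proof}
Fix a stratification of $S(Y)$. Only finitely many subspaces are spanned by a subset of the periods of a component. If such a subspace does not contain $K$, some linear form vanishes on it but not on $K$. The subspace then contains $\sum_i\nu^i\vc k_i$ for only finitely many $\nu\in\N$, since a nonzero polynomial in $\nu$ has finitely many roots. We can therefore choose $\vc z\in K\cap\N^d$ such that each of these subspaces that contains $\vc z$ contains $K$.

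Since $\vc0\in Y$, every multiple $N\vc z$ with $N\in\N$ lies in $S(Y)$. Infinitely many of them lie in one component $\vc a+P^*$. Choose period coefficients for each of these. By Dickson's lemma there are $N<N'$ with
\[
 N\vc z=\vc a+\sum_{\vc t\in P}n_{\vc t}\vc t,\qquad
 N'\vc z=\vc a+\sum_{\vc t\in P}n'_{\vc t}\vc t,\qquad
 n_{\vc t}\le n'_{\vc t}\ \text{ for all }\vc t\in P.
\]
Let $T=\{\vc t\in P:n_{\vc t}<n'_{\vc t}\}$, which is stratified, and let $R=\Span T$. Subtraction gives
\begin{equation}\label{eq:positive}
 (N'-N)\vc z=\sum_{\vc t\in T}(n'_{\vc t}-n_{\vc t})\vc t.
\end{equation}
Hence $\vc z\in R$, and $K\subseteq R$ by the choice of $\vc z$.

Now let $\vc w=\pi(\sum_{\vc t\in T}\rho_{\vc t}\vc t)$ with $\rho_{\vc t}\in\Q$. The combination~\eqref{eq:positive} has positive coefficients and lies in $\ker\pi$. Adding a large multiple of it, we may assume that all $\rho_{\vc t}\ge0$. Let $M\ge1$ be a common denominator of the $\rho_{\vc t}$. Then $N\vc z+\sum_{\vc t\in T}M\rho_{\vc t}\vc t$ lies in $\vc a+P^*\subseteq S(Y)$ and has image $M\vc w$. So $M\vc w\in Y$, and $\vc w\in Y$.
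\end{proof}

\subsection{One hyperplane in each block}\label{app:graph}
\begin{lemma}\label{lem:paths}
In a graph on $\{1,\ldots,d\}$ with no two alternating edges, two paths whose pairs of endpoints alternate have a common vertex.
\end{lemma}
\begin{proof}
If a path avoids $i$ and $k$ and its endpoints alternate with $\{i,k\}$, then one of its edges alternates with $\{i,k\}$, because the path must enter or leave the interval between $i$ and $k$. Suppose the two given paths are disjoint. By this remark, some edge of the first alternates with the endpoints of the second. By the remark again, that edge alternates with an edge of the second, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hyperplanes}]
Take $T$ and $R$ from Lemma~\ref{lem:subspace}, and put $V=\pi(R)\subseteq Y$. Let $G$ be the graph on $\{1,\ldots,d\}$ whose edges are the two-element supports of members of $T$. No two of its edges alternate. We claim that, for distinct coordinates $\xi,\eta$ of one block, the unit vectors $\pi(\vc e_{\xi^+})$ and $\pi(\vc e_{\eta^+})$ of $E$ are linearly dependent modulo $V$.

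Suppose first that no path joins $\xi^+$ to $\xi^-$. Write $\vc e_{\xi^+}+\vc e_{\xi^-}\in K\subseteq R$ as a linear combination of $T$. Each support lies within one connected component of $G$. Keeping only the terms supported in the connected component of $\xi^+$ shows that $\vc e_{\xi^+}\in R$. Thus $\pi(\vc e_{\xi^+})\in V$, and the claim holds. The same argument applies if no path joins $\eta^+$ to $\eta^-$.

Otherwise both paths exist. Their endpoints alternate, so by Lemma~\ref{lem:paths} a path joins $\xi^+$ to $\eta^+$. For each edge $\{i,j\}$, the period with that support shows that $\vc e_i$ is a nonzero multiple of $\vc e_j$ modulo $R$. Following the path, $\vc e_{\xi^+}$ is a multiple of $\vc e_{\eta^+}$ modulo $R$. Applying $\pi$ proves the claim.

By the claim, the image of each block $E_i$ in $E/V$ has dimension at most one. Hence $E_i\cap V$ contains a hyperplane $H_i$ of $E_i$. As $V$ is a subspace, $H_1\times\cdots\times H_m\subseteq V\subseteq Y$.
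\end{proof}

\end{document}
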